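\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\tvt}{\tilde\vartheta}
\newcommand{\vtB}{\vartheta_B}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
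\newcommand{\dz}{\,{\rm d}z}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\intO}[1]{\int_\Omega #1 \dx}
\newcommand{\ep}{\varepsilon}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\bS}{\mathbb{S}}

\title{Absorbing sets for the compressible Rayleigh--B\'enard problem with general forcing and slowly growing heat conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study weak solutions of the Navier--Stokes--Fourier system with no--slip walls and prescribed boundary temperature. Feireisl and \'Swierczewska-Gwiazda proved that this system has a bounded absorbing set if the force is potential and the heat conductivity grows like $\vt^\beta$ with $\beta>6$. We prove it for every bounded force $\vg$ and every $\beta\ge 10/3$. The radiative value $\beta=3$ is included for solutions whose temperature is locally in $L^6$ in space--time. The absorbing set has energy $O(1+\|\vg\|_\infty^6)$, and a solution with energy $\EE_0$ enters it in time $O(\EE_0^{1/3})$. The method also gives an absorbing set for the isentropic Navier--Stokes system, with arbitrary mass and force, for the adiabatic exponents $3/2<\gamma\le 5/3$.
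\end{abstract}

\tableofcontents

\section{Introduction}\label{i}

In the Rayleigh--B\'enard problem, a gas fills the layer between two plates held at different temperatures and moves under gravity. We allow a general bounded force $\vg=\vg(t,x)$. The density $\vr$, the temperature $\vt$ and the velocity $\vu$ then solve the \emph{Navier--Stokes--Fourier system}
\begin{mdframed}
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p&=\Div\bS+\vr\vg,\label{i2}\\
\partial_t(\vr e)+\Div(\vr e\vu)+\Div\vq&=\bS:\Grad\vu-p\,\Div\vu.\label{i3}
\end{align}
\end{mdframed}
Here $p(\vr,\vt)$ is the pressure and $e(\vr,\vt)$ the specific internal energy. The viscous stress and the heat flux are
\begin{equation}\label{i4}
\bS=\mu(\vt)\Big(\Grad\vu+\Grad^t\vu-\frac23\Div\vu\,\mathbb I\Big)+\eta(\vt)\Div\vu\,\mathbb I,\qquad \vq=-\kappa(\vt)\Grad\vt .
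\end{equation}
The domain $\Omega$ is either the layer $\mathbb T^2\times(0,1)$ or a smooth bounded domain in $\mathbb R^3$, and
\begin{mdframed}
\begin{equation}\label{i5}
\vu|_{\partial\Omega}=0,\qquad \vt|_{\partial\Omega}=\vtB(t,x)>0 .
\end{equation}
\end{mdframed}

Weak solutions of this open system were introduced and constructed by Chaudhuri and Feireisl \cite{ChFe}. Feireisl and Kwon \cite{FeKw} found a bounded absorbing set for the hard sphere pressure law, which makes the density bounded. For a monoatomic gas with radiation, an absorbing set was obtained by Feireisl and \'Swierczewska-Gwiazda \cite[Theorem 3.1]{FeSw}. B\v rezina and Feireisl \cite{BrFe} extended their theorem to magnetohydrodynamics, with time dependent data and mixed boundary conditions. Time periodic solutions, stability of equilibria and numerical attractors are studied in \cite{FGS}, \cite{FLS} and \cite{FLSY}, respectively. The dissipativity results of \cite{FeSw,BrFe} meet two obstacles.

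\begin{itemize}
\item The pressure grows like $\vr^{5/3}$, and this is critical for the known estimates. For isentropic flows, $p=a\vr^\gamma$, an absorbing set is known if $\gamma>5/3$ (Feireisl and Petzeltov\'a \cite{FePe}), or if $\gamma=5/3$ and the mass is small (Wang and Wang \cite{WaWa}). In \cite{FeSw,BrFe} the critical term is made small by taking the external force potential and using the Third law of thermodynamics.
\item The convective flux of the radiation entropy has size $\vt^3|\vu|$. To absorb it in the dissipation, one assumes $\kappa(\vt)\approx1+\vt^\beta$ with $\beta>6$, whereas radiative heat transfer corresponds to $\beta=3$.
\end{itemize}

We keep the equation of state and the viscosities of \cite{FeSw}, and prove the following.

\begin{itemize}
\item {\bf Dissipativity for every bounded force and $\beta\ge10/3$.} For $3\le\beta<10/3$ the same holds under a qualitative integrability condition on $\vt$ that does not enter the constants.
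\item {\bf Explicit bounds.} The absorbing set is polynomial in $\|\vg\|_\infty$, and it is reached in time $O(\EE_0^{1/3})$ from energy $\EE_0$. The argument of \cite{FeSw} lowers the energy by a fixed amount per unit time, which corresponds to a time of order $\EE_0$.
\item {\bf Isentropic flows with $3/2<\gamma\le5/3$.} Together with \cite{FePe}, this covers the range $\gamma>3/2$ of the existence theory \cite{FNP}.
\end{itemize}

The proof compares two rates. First, a flow with energy of order $L\gg1$ dissipates at a rate at least of order $L^{2/3}$. This follows from a one--dimensional interaction estimate, in which the convective term has a favourable sign. The idea goes back to Bony's functional \cite{Bo} and the interaction Morawetz inequality \cite{CKSTT}. Our version is closest to the bilinear virial identities of Planchon and Vega \cite{PlVe}; see Serre \cite{Se} for related estimates for inviscid gases.

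Second, the walls supply energy at a rate at most of order $L^{3/5}$. To see this we minimize the ballistic energy, at each time, over a finite family of extensions of $\vtB$. The minimizer has a boundary layer that is thinner wherever the entropy is large. The logarithmic layers are those of Hopf \cite{Ho}, and optimizing the extension is in the spirit of the background method \cite{DoCo}. Boundary layers adapted to the solution were used for incompressible flows by Vasseur and Yang \cite{VaYa}.

Section \ref{w} contains the hypotheses and Section \ref{M} the results. The main theorem is proved in Section \ref{B}. Section \ref{L} treats isentropic flows and entire solutions, and lists what remains open.

\section{Hypotheses and weak solutions}\label{w}

The boundary temperature is the restriction of a function $\vtB\in C^1(\mathbb R\times\overline\Omega)$ that is bounded together with its first derivatives, and $\vt_*:=\inf\vtB>0$. The force is bounded and measurable, with $L^\infty$ norm $\|\vg\|$ in space--time. We write $d(x)={\rm dist}(x,\partial\Omega)$, denote the entropy by $s$, and set
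\[
E=\frac12\vr|\vu|^2+\vr e,\qquad \EE(t)=1+\intO{E(t,\cdot)} .
\]

\subsection{Weak solution}

We use the notion of solution from \cite{ChFe,FeSw}. The exponent $\beta$ is that of \eqref{w5} below.

\begin{mdframed}
\begin{Definition}\label{D1}
A triple $(\vr,\vt,\vu)$ with $\vr\ge0$, $\vt>0$ is a \emph{weak solution} on $(T,\infty)$ if the following holds.
\begin{itemize}
\item $\EE\in L^\infty_{\rm loc}(T,\infty)$; \ $\vu,\ \vt-\vtB\in L^2_{\rm loc}(T,\infty;W^{1,2}_0(\Omega))$; \ $\vt^{\beta/2},\ \log\vt\in L^2_{\rm loc}(T,\infty;W^{1,2}(\Omega))$.
\item Equation \eqref{i1} and its renormalizations
\[
\partial_tb(\vr)+\Div(b(\vr)\vu)=(b(\vr)-\vr b'(\vr))\Div\vu,\qquad b\in C^1(\mathbb R),\ b'\in C_c(\mathbb R),
\]
hold against test functions in $C^1_c((T,\infty)\times\overline\Omega)$.
\item Equation \eqref{i2} and the entropy inequality
\[
\partial_t(\vr s)+\Div\Big(\vr s\vu+\frac{\vq}{\vt}\Big)\ge\Sigma:=\frac1\vt\Big(\bS:\Grad\vu+\frac{\kappa(\vt)|\Grad\vt|^2}{\vt}\Big)
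\]
hold in the sense of distributions in $(T,\infty)\times\Omega$.
\item For each positive $\tvt\in C^1(\mathbb R\times\overline\Omega)$ equal to $\vtB$ on $\partial\Omega$, the ballistic energy inequality
\begin{equation}\label{w1}
\begin{aligned}
&\frac{\rm d}{{\rm d}t}\intO{(E-\tvt\vr s)}+\intO{\tvt\,\Sigma}\\
&\qquad\le\intO{\Big(\vr\vu\cdot\vg-\vr s\,\partial_t\tvt-\vr s\,\vu\cdot\Grad\tvt-\frac{\vq}{\vt}\cdot\Grad\tvt\Big)}
\end{aligned}
\end{equation}
holds in the sense of distributions on $(T,\infty)$.
\end{itemize}
\end{Definition}
\end{mdframed}

As usual, $\vr$ and $\vr\vu$ are taken weakly continuous in time. For an interval $J=(t_1,t_2)$ with $t_1>T$, approximation gives
\begin{equation}\label{w2}
\begin{aligned}
&\int_J\intO{\big(\vr\vu\cdot\partial_t\bfphi+\vr\vu\otimes\vu:\Grad\bfphi+p\,\Div\bfphi\big)}\dt\\
&\qquad=\Big[\intO{\vr\vu\cdot\bfphi}\Big]_{t_1}^{t_2}+\int_J\intO{\big(\bS:\Grad\bfphi-\vr\vg\cdot\bfphi\big)}\dt
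\end{aligned}
\end{equation}
for every Lipschitz field $\bfphi(t,x)$ vanishing on $\partial\Omega$. Similarly, let $\Theta\ge\sup\vtB$ be a constant and let $f:\Omega\to[0,1]$ be Lipschitz with compact support. Mollifying $f$ shows that \eqref{w1} holds for $\tvt=\vtB+(\Theta-\vtB)f$.

\subsection{Constitutive relations}

The equation of state is that of \cite{FeSw}; see \cite{FeNo} for its physical background. With $Z=\vr/\vt^{3/2}$ and $a>0$,
\begin{equation}\label{w3}
p=\vt^{5/2}P(Z)+\frac a3\vt^4,\qquad \vr e=\frac32\vt^{5/2}P(Z)+a\vt^4,\qquad \vr s=\vr\mathcal S(Z)+\frac{4a}3\vt^3,
\end{equation}
where $P\in C^1[0,\infty)$, $P(0)=0$, $P'>0$, and
\begin{equation}\label{w4}
\begin{gathered}
0<\frac{\frac53P(Z)-ZP'(Z)}Z\le c,\qquad \mathcal S'(Z)=-\frac32\,\frac{\frac53P(Z)-ZP'(Z)}{Z^2},\\
\lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}=p_\infty>0,\qquad \lim_{Z\to\infty}\mathcal S(Z)=0 .
\end{gathered}
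\end{equation}
The transport coefficients are $C^1$ functions with
\begin{equation}\label{w5}
\begin{gathered}
0<\underline\mu(1+\vt)\le\mu(\vt)\le\overline\mu(1+\vt),\qquad 0\le\eta(\vt)\le\overline\eta(1+\vt),\\
0<\underline\kappa(1+\vt^\beta)\le\kappa(\vt)\le\overline\kappa(1+\vt^\beta),\qquad\beta\ge3 .
\end{gathered}
\end{equation}

The mass $M=\intO\vr$ is constant in time. By the \emph{data} we mean $\Omega$, $M$, the constitutive functions, $\vt_*$ and $\|\vtB\|_{W^{1,\infty}}$, but not $\vg$. Constants $c$, $C$ and those hidden in $\lesssim$, $\approx$ depend only on the data, unless stated otherwise.

By \eqref{w4}, $p_\infty Z^{5/3}\le P(Z)\lesssim Z+Z^{5/3}$ and $0\le\mathcal S(Z)\lesssim1+\log^+(1/Z)$. Hence
\begin{equation}\label{w6}
\vr^{5/3}+\vt^4\lesssim p\approx\vr e\lesssim1+\vr^{5/3}+\vt^4,\qquad 0\le\vr s\lesssim1+\vr+\vt^3 .
\end{equation}

\section{Main results}\label{M}

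\begin{mdframed}
\begin{Theorem}[\bf Bounded absorbing set]\label{T1}
Assume \eqref{w3}--\eqref{w5} with $\beta\ge\frac{10}3$. There is a constant $C$, depending only on the data, with the following property. Let $\vg$ be any bounded force and put
\[
\EE_\infty=C\big(1+\|\vg\|^6\big).
\]
Let $(\vr,\vt,\vu)$ be a weak solution on $(T,\infty)$, let $t_0>T$ be a Lebesgue point of $\EE$, and put $\EE_0=\EE(t_0)$. Then
\begin{equation}\label{M1}
\begin{aligned}
\EE(t)&\le\max\{4\EE_0,\EE_\infty\}&&\mbox{for a.a. } t>t_0,\\
\EE(t)&\le\EE_\infty&&\mbox{for a.a. } t>t_0+C\EE_0^{1/3}.
\end{aligned}
\end{equation}

For $3\le\beta<\frac{10}3$ the same conclusion holds if $\vtB$ is constant, or if
\begin{equation}\label{M2}
\vt\in L^6_{\rm loc}(T,\infty;L^6(\Omega)).
\end{equation}
The constant $C$ does not depend on the norm in \eqref{M2}.
\end{Theorem}
\end{mdframed}

\begin{Remark}
Letting $t_0\searrow T$, we see that the entry time is uniform over all solutions with a given bound on ${\rm ess}\limsup_{t\to T+}\EE(t)$. Thus Theorem \ref{T1} contains \cite[Theorem 3.1]{FeSw}. Condition \eqref{M2} holds for classical solutions, and it is automatic for $\beta\ge10/3$, see Lemma \ref{L4}.
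\end{Remark}

\begin{Remark}\label{R2}
Global weak solutions are constructed in \cite{ChFe} for $\beta>6$, and also for $\beta=3$ when $\vtB$ is constant. For nonconstant $\vtB$ and $\beta\le6$ we know of no existence theorem for large data, and we do not prove one. In that range Theorem \ref{T1} is an a priori bound for all weak solutions.
\end{Remark}

The second result concerns the isentropic system \eqref{i1}, \eqref{i2} with $\vu|_{\partial\Omega}=0$, pressure $p=a\vr^\gamma$, and constant viscosities $\mu>0$, $\eta\ge0$. Here $\EE=1+\intO{(\frac12\vr|\vu|^2+\frac a{\gamma-1}\vr^\gamma)}$. A weak solution is a pair $(\vr,\vu)$ that has the regularity and satisfies the continuity and momentum equations of Definition \ref{D1}, and for which
\begin{equation}\label{M3}
\frac{{\rm d}\EE}{{\rm d}t}+\intO{\bS:\Grad\vu}\le\intO{\vr\vu\cdot\vg}
\end{equation}
in the sense of distributions.

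\begin{mdframed}
\begin{Theorem}[\bf Isentropic flows]\label{T2}
Let $\frac32<\gamma\le\frac53$, and let the mass and the bounded force be arbitrary. Every weak solution of the isentropic system satisfies \eqref{M1}, where for $\gamma<\frac53$ the exponents $6$ and $\frac13$ are replaced by $42$ and $\frac{10}{21}$.
\end{Theorem}
\end{mdframed}

\section{Dissipativity}\label{B}

Fix a weak solution. All time intervals below have compact closure in $(T,\infty)$. We write $\|\cdot\|_q$ and $\|\cdot\|_{1,q}$ for the norms of $L^q(\Omega)$ and $W^{1,q}(\Omega)$.

\subsection{Coercivity of the dissipation}

Put
\[
\DD(t)=1+\intO\Sigma,\qquad V=\vt^{\beta/2}-\vtB^{\beta/2}\in W^{1,2}_0(\Omega).
\]
By \eqref{w5}, \eqref{w6} and the inequalities of Korn, Poincar\'e and Hardy,
\begin{gather}
\|\vu\|_{1,2}^2+\|V\|_{1,2}^2+\|\vt^{3/2}\|_{1,2}^2+\|\vu/d\|_2^2+\|V/d\|_2^2\lesssim\DD,\label{B1}\\
(1+\vt)^3+\kappa(\vt)\lesssim1+V^2,\qquad 0\le\vr s\lesssim1+\vr+V^2 .\label{B2}
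\end{gather}

Sections \ref{Bi} and \ref{Bp} use only the continuity and momentum equations and the following bounds, with $\gamma=5/3$:
\begin{equation}\label{B3}
\begin{gathered}
\vr^\gamma\lesssim p,\qquad \intO p\lesssim\EE\approx1+\intO{(\vr|\vu|^2+\vr^\gamma+\vt^4)},\\
|\bS|\lesssim(1+\vt)|\Grad\vu|,\qquad 1+\|\vu\|_{1,2}^2+\|\vt^{3/2}\|_{1,2}^2\lesssim\DD .
\end{gathered}
\end{equation}
With Theorem \ref{T2} in mind, we allow any $\gamma\in(\frac32,\frac53]$ in those two sections. Note that $\intO{\vr|\vu|}\lesssim\EE^{1/2}$ and $\intO{|\bS|}\lesssim\DD$.

\subsection{Interaction estimate}\label{Bi}

Choose $d_0\in(0,\frac14)$ so small that $\{d\le2d_0\}$ is a smooth collar of $\partial\Omega$ on which $d$ is smooth. Choose a smooth $\chi_1:\overline\Omega\to[0,1]$ supported in $\{d<2d_0\}$ and equal to $1$ on $\{d\le d_0\}$. Let $(\chi,h)$ be one of the two pairs
\[
(\chi_1,d),\qquad(1-\chi_1,x_3).
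\]
In both cases $|\Grad h|=1$ on the support of $\chi$. For $z\in\mathbb R$, let $[f](z)$ be the surface integral of $\chi f$ over $\{h=z\}$. Then $\intO{\chi f}=\int_{\mathbb R}[f]\dz$. Define
\[
Q(t)=\sum_{(\chi,h)}\int_{\mathbb R}[\vr]\,[\vr^\gamma]\dz .
\]

\begin{Lemma}\label{L1}
Let $I$ be an interval of length one and let $L\ge1$. If $\EE\le L$ a.e.\ in $I$, $\|\vg\|\le L^{1/2}$ and $\int_I\DD\dt\le L^{2/3}$, then $\int_IQ\dt\lesssim L$.
\end{Lemma}

\begin{proof}
Fix one pair $(\chi,h)$. Let $\phi_\ep\ge0$ be a standard even mollifier on $\mathbb R$, and put $\Phi=\phi_\ep*\phi_\ep$ and $\Psi(z)=\int_0^z\Phi$. Set
\[
F(t,z)=\int_\Omega(\chi\vr)(t,y)\big(\Psi(z-h(y))+\Psi(z+h(y))\big)\dy,\qquad \bfphi=\chi\,F(t,h)\,\Grad h .
\]
We have $|F|\le M$. Since $\Psi$ is odd, $F(t,0)=0$, so $\bfphi$ vanishes on $\partial\Omega$ for both pairs. Moreover,
\[
R(t,z):=\partial_zF=(\Phi*[\vr])(z)+(\Phi*[\vr])(-z)\ge0 .
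\]
Write $v=\vu\cdot\Grad h$. The equation of continuity gives
\[
\partial_tF=\int_\Omega(\chi\vr v)(y)\big(\Phi(z+h(y))-\Phi(z-h(y))\big)\dy+O(L^{1/2}),
\]
where the error contains $\Grad\chi$ and is uniform in $\ep$. In particular $\bfphi$ is Lipschitz. Also,
\[
\Grad\bfphi=\chi R(t,h)\,\Grad h\otimes\Grad h+O(1).
\]
Let $\Phi_\pm=\Phi(h(x)\pm h(y))$; both are symmetric in $x,y$. Up to an error $O(L)$, the integral $\intO{(\vr\vu\cdot\partial_t\bfphi+\vr\vu\otimes\vu:\Grad\bfphi)}$ equals
\begin{align*}
&\iint(\chi\vr)(x)(\chi\vr)(y)\,v(x)\Big((v(x)-v(y))\Phi_-+(v(x)+v(y))\Phi_+\Big)\dx\dy\\
&\quad=\frac12\iint(\chi\vr)(x)(\chi\vr)(y)\Big((v(x)-v(y))^2\Phi_-+(v(x)+v(y))^2\Phi_+\Big)\dx\dy\ge0 .
\end{align*}
Therefore \eqref{w2} yields, for $Q_\ep=\intO{\chi\vr^\gamma R(t,h)}$,
\begin{equation}\label{B4}
\int_IQ_\ep\dt\lesssim L+\int_I\intO{\chi|\bS|R(t,h)}\dt .
\end{equation}

It remains to absorb the last term. By Jensen's inequality, $[\vr]^\gamma\lesssim[\vr^\gamma]$ and
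\[
Q_\ep\ge\int_{\mathbb R}(\phi_\ep*[\vr^\gamma])(\phi_\ep*[\vr])\dz\gtrsim\int_{\mathbb R}(\phi_\ep*[\vr])^{\gamma+1}\dz\gtrsim\|R\|_{L^{\gamma+1}(\mathbb R)}^{\gamma+1}.
\]
Interpolation with $\|R\|_{L^1(\mathbb R)}\le2M$ gives $\|R\|_{L^2(\mathbb R)}\lesssim Q_\ep^{1/(2\gamma)}\le(1+Q_\ep)^{1/3}$. By the trace inequality,
\[
\sup_z\,[\vt^3]\lesssim\|\vt^3\|_{1,1}\lesssim\|\vt^{3/2}\|_2\|\vt^{3/2}\|_{1,2}\lesssim L^{3/8}\DD^{1/2}.
\]
Consequently,
\[
\intO{\chi|\bS|R(t,h)}\lesssim\|\Grad\vu\|_2\,\sup_z\,[(1+\vt)^2]^{1/2}\,\|R\|_{L^2(\mathbb R)}\lesssim L^{1/8}\DD^{2/3}(1+Q_\ep)^{1/3}.
\]
For fixed $\ep$ the function $Q_\ep$ is bounded. So \eqref{B4} and Young's inequality give
\[
\int_IQ_\ep\dt\lesssim L+L^{3/16}\int_I\DD\dt\lesssim L .
\]
Finally, $Q_\ep\ge\int[\vr^\gamma]\,(\Phi*[\vr])\dz$, and Fatou's lemma applies as $\ep\to0$.
\end{proof}

The quantity $Q$ limits the concentration of the density in the following sense.

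\begin{Lemma}\label{L2}
For $0<\lambda<\frac12$ and $\vv\in W^{1,2}_0(\Omega;\mathbb R^3)$,
\[
\intO{\vr^{(\gamma+1)\lambda}|\vv|^{6-10\lambda}}\le C(\lambda)\,Q^\lambda\|\vv\|_{1,2}^{6-10\lambda}.
\]
\end{Lemma}

\begin{proof}
Fix a pair $(\chi,h)$ and put $\Gamma_z=\{h=z\}$. If $h=x_3$, extend $\vv$ by zero, so that $\Gamma_z$ is a plane or a torus. Let $q=(6-10\lambda)/(1-2\lambda)\ge6$. The two--dimensional Gagliardo--Nirenberg inequality and the trace theorem give, uniformly in $z$,
\[
[|\vv|^q]\lesssim\|\vv\|_{L^4(\Gamma_z)}^4\|\vv\|_{W^{1,2}(\Gamma_z)}^{q-4}\lesssim\|\vv\|_{1,2}^4\|\vv\|_{W^{1,2}(\Gamma_z)}^{q-4}.
\]
Since $(q-4)(1-2\lambda)=2(1-\lambda)$, H\"older's inequality on $\Gamma_z$ yields
\begin{align*}
\big[\vr^{(\gamma+1)\lambda}|\vv|^{6-10\lambda}\big]&\le([\vr][\vr^\gamma])^\lambda[|\vv|^q]^{1-2\lambda}\\
&\lesssim([\vr][\vr^\gamma])^\lambda\,\|\vv\|_{1,2}^{4-8\lambda}\,\|\vv\|_{W^{1,2}(\Gamma_z)}^{2(1-\lambda)}.
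\end{align*}
Integrate in $z$, use H\"older's inequality with exponents $1/\lambda$ and $1/(1-\lambda)$, and add the estimates for the two pairs.
\end{proof}

\subsection{Pressure estimates and a lower bound for the dissipation}\label{Bp}

We use the Bogovskii operator $\BB$, see \cite{Ga,GHH}. It acts on functions $f$ of zero mean, $\BB[f]$ vanishes on $\partial\Omega$, and $\Div\BB[f]=f$. For $1<q<\infty$,
\[
\|\BB[f]\|_{1,q}\lesssim\|f\|_q,\qquad \|\BB[\Div\mathbf f]\|_q\lesssim\|\mathbf f\|_q\quad\mbox{if }\mathbf f\cdot\mathbf n|_{\partial\Omega}=0 .
\]
Define
\begin{equation}\label{B5}
\sigma=\frac23\quad\mbox{if }\gamma=\frac53,\qquad\sigma=\frac{11}{21}\quad\mbox{if }\frac32<\gamma<\frac53 .
\end{equation}

\begin{Proposition}\label{P1}
There are $\omega>0$ and $L_1\ge1$, depending only on the data, with the following property. Let $I$ be an interval of length one, $L\ge L_1$ and $\|\vg\|\le L^{1/2}$. If $L/8\le\EE\le L$ a.e.\ in $I$, then
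\[
\int_I\DD\dt\ge\omega L^\sigma .
\]
\end{Proposition}

\begin{proof}
Suppose that $\int_I\DD\dt<\omega L^\sigma$ with $\omega\le1$. By Lemma \ref{L1}, $\int_IQ\dt\lesssim L$. We estimate the three parts of the energy.

\medskip\noindent\emph{Step 1: kinetic and radiation energy.} Let $L^q(\vr)$ be the Lebesgue space of the measure $\vr\dx$, whose total mass is $M$. Put
\[
m=\frac{2(3\gamma-2)}{\gamma+1}>2,\qquad\xi=\frac1{3\gamma-1}\in\Big[\frac14,\frac27\Big),\qquad Y=L^\xi Q^\xi\DD^{1-\xi}.
\]
Lemma \ref{L2} with $\lambda=1/(\gamma+1)$ gives
\begin{equation}\label{B6}
\|\vv\|_{L^m(\vr)}^2\lesssim Q^{\frac1{3\gamma-2}}\|\vv\|_{1,2}^2=Q^{\frac\xi{1-\xi}}\|\vv\|_{1,2}^2 .
\end{equation}
Since $\|\vu\|_{L^2(\vr)}^2\lesssim L$, it follows that
\[
\intO{\vr|\vu|^2}\lesssim L^\xi\|\vu\|_{L^m(\vr)}^{2(1-\xi)}\lesssim Y .
\]
We have $\sigma\le\frac{3\gamma-3}{3\gamma-2}=\frac{1-2\xi}{1-\xi}$, so H\"older's inequality in time gives
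\begin{equation}\label{B7}
\int_IY\dt\lesssim L^{2\xi}(\omega L^\sigma)^{1-\xi}\le\omega^{1/2}L .
\end{equation}
Also $\|\vt\|_4^4\lesssim L^{1/4}\DD$, whence $\int_I\|\vt\|_4^4\dt\lesssim L^{11/12}$.

\medskip\noindent\emph{Step 2: the test function for the pressure.} Let $0<\nu<1$ and $\nu L\ge1$, and define $k\ge\nu L$ by $k^{\gamma-1}=\nu L$. Let $b=b_0(\vr/k)$, where $b_0$ is a fixed smooth nondecreasing function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Then $0\le b\le\min\{1,\vr/k\}$ and
\begin{equation}\label{B8}
\intO{\vr^\gamma}\lesssim\nu L+\intO{pb}.
\end{equation}
We use $\bfphi=\BB[b-\langle b\rangle]$ in \eqref{w2}, where $\langle\cdot\rangle$ is the mean over $\Omega$. This is justified by the standard regularization, see \cite[Chapter 2]{FeNo} and \cite[Section 4.5]{FeSw}. We have
\[
\|\Grad\bfphi\|_q^q\lesssim k^{-1}\quad(1<q<\infty),\qquad\|\bfphi\|_\infty\lesssim1 .
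\]
By the renormalized equation of continuity,
\[
\partial_t\bfphi=\vw-\BB[\Div(b\vu)],\qquad\vw\in W^{1,2}_0(\Omega;\mathbb R^3),\quad\|\vw\|_{1,2}^2\lesssim\DD .
\]
The term $\langle b\rangle\intO p$ is $O(L/k)=O(\nu^{-1})$. The force and the values at the ends of $I$ contribute $O(L^{1/2})$. The viscous term is bounded by $\|1+\vt\|_4\|\Grad\vu\|_2\|\Grad\bfphi\|_4\lesssim L^{1/4}\DD^{1/2}$. Hence
\begin{equation}\label{B9}
\int_I\intO{pb}\dt\lesssim\nu^{-1}+L^{11/12}+\int_I(X_1+X_2+X_3)\dt,
\end{equation}
where
\[
X_1=\intO{\vr|\vu|^2|\Grad\bfphi|},\quad X_2=\intO{\vr|\vu||\vw|},\quad X_3=\intO{\vr|\vu|\,|\BB[\Div(b\vu)]|}.
\]

\medskip\noindent\emph{Step 3: the terms $X_1$ and $X_2$.} Let $1/n=(1-\xi)(1-2/m)$ and $\gamma'=\gamma/(\gamma-1)$. Then
\[
\|\Grad\bfphi\|_{L^n(\vr)}^n\le\|\vr\|_\gamma\|\Grad\bfphi\|_{n\gamma'}^n\lesssim L^{1/\gamma}k^{-1/\gamma'}=\nu^{-1/\gamma}.
\]
By H\"older's inequality and \eqref{B6},
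\begin{align*}
X_1&\le\|\vu\|_{L^2(\vr)}^{2\xi}\|\vu\|_{L^m(\vr)}^{2(1-\xi)}\|\Grad\bfphi\|_{L^n(\vr)}\lesssim\nu^{-1}Y,\\
X_2&\lesssim\|\vu\|_{L^2(\vr)}^{2\xi}\|\vu\|_{L^m(\vr)}^{1-2\xi}\|\vw\|_{L^m(\vr)}\lesssim Y .
\end{align*}

\medskip\noindent\emph{Step 4: the term $X_3$.} Let first $\gamma=5/3$, so that $\xi=1/4$ and $k=(\nu L)^{3/2}$. Write
\begin{align*}
\vr|\vu|&=(\vr^{5/3})^{1/12}(\vr|\vu|^2)^{7/36}(\vr^{9/7}|\vu|^{33/28})^{14/27},\\
b|\vu|&\le k^{-1/18}(\vr|\vu|^2)^{1/18}(|\vu|^6)^{4/27}.
\end{align*}
H\"older's inequality and Lemma \ref{L2} with $\lambda=27/56$ give
\[
\|\vr\vu\|_{54/43}\lesssim L^{5/18}Q^{1/4}\DD^{11/36},\qquad\|b\vu\|_{54/11}\lesssim(\nu L)^{-1/12}L^{1/18}\DD^{4/9}.
\]
These two exponents are conjugate, so $X_3\lesssim\nu^{-1/12}L^{1/4}Q^{1/4}\DD^{3/4}\le\nu^{-1}Y$.

Now let $\gamma<5/3$. Since $\vr^{6/5}\le1+\vr^{12(\gamma+1)/25}$, Lemma \ref{L2} with $\lambda=12/25$ gives $\|\vr\vu\|_{6/5}\lesssim(1+Q)^{2/5}\DD^{1/2}$. On the other hand,
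\[
\|\vr\vu\|_{6/5}\le\|\vr\|_{3/2}^{1/2}\|\vu\|_{L^2(\vr)}\lesssim L^{5/6}.
\]
Taking the geometric mean with weights $5/9$ and $4/9$, we obtain
\[
X_3\lesssim\|\vr\vu\|_{6/5}\|\vu\|_6\lesssim L^{10/27}(1+Q)^{2/9}\DD^{7/9}.
\]
Thus $\int_IX_3\dt\lesssim L^{16/27}(\omega L^{11/21})^{7/9}=\omega^{7/9}L$.

\medskip\noindent\emph{Step 5: conclusion.} In both cases, the preceding estimates and \eqref{B7}--\eqref{B9} give
\[
\frac L8\le\int_I\EE\dt\le C\big(\nu L+\nu^{-1}\omega^{1/2}L+\nu^{-1}+L^{11/12}\big).
\]
This is false if we choose first $\nu$ small, then $\omega$ small, and finally $L_1$ large.
\end{proof}

\subsection{Estimates near the wall}

We return to the Navier--Stokes--Fourier system, so $\gamma=5/3$. Distance--based test fields like the next one are familiar from the stationary theory, see e.g.\ \cite{FSW}.

\begin{Lemma}\label{L3}
Let $\EE\le L$ a.e.\ in an interval $J$, and let $\|\vg\|\le L^{1/2}$. For $0<\delta\le d_0$,
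\begin{align}
W(\delta):=\int_J\int_{\{d<\delta\}}\big(\vr^{5/3}+\vr|\vu\cdot\Grad d|^2\big)\dx\dt&\lesssim\delta L(1+|J|)+\delta^{1/2}\int_J\DD\dt,\label{B10}\\
\int_J\int_{\{d<\delta\}}\frac{\vr^{5/3}}{d^{1/3}}\dx\dt&\lesssim\delta^{2/3}L(1+|J|)+\delta^{1/6}\int_J\DD\dt.\label{B11}
\end{align}
\end{Lemma}

\begin{proof}
Use $\bfphi=\chi_1\min\{d,\delta\}\Grad d$ in \eqref{w2}. It satisfies
\[
|\bfphi|\le\delta,\qquad\Grad\bfphi=1_{\{d<\delta\}}\Grad d\otimes\Grad d+O(\delta).
\]
By \eqref{B1} and \eqref{B2},
\[
\int_{\{d<\delta\}}|\bS|\dx\lesssim\DD^{1/2}\Big(\int_{\{d<\delta\}}(1+V^2)\dx\Big)^{1/2}\lesssim\DD^{1/2}(\delta+\delta^2\DD)^{1/2}\lesssim\delta^{1/2}\DD .
\]
This proves \eqref{B10}. The left--hand side of \eqref{B11} is at most $2\sum_{j\ge0}(2^{-j}\delta)^{-1/3}W(2^{-j}\delta)$, and \eqref{B11} follows.
\end{proof}

The next lemma says that convection carries no entropy through the wall. It is the only place where $\beta\ge10/3$ or \eqref{M2} is used.

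\begin{Lemma}\label{L4}
Suppose that $\beta\ge10/3$ or that \eqref{M2} holds. Then, for each interval $J$,
\[
\lim_{r\to0}\frac1r\int_J\int_{\{d<r\}}\vr s\,|\vu\cdot\Grad d|\dx\dt=0 .
\]
\end{Lemma}

\begin{proof}
We have $\intO{\vt^{\beta+8/3}}\le\|\vt^{\beta/2}\|_6^2\|\vt\|_4^{8/3}\lesssim\DD\,\EE^{2/3}$, so \eqref{M2} holds if $\beta\ge10/3$. By \eqref{M2} and \eqref{B1}, the function $(1+\vt^3)|\vu|/d$ is integrable on $J\times\Omega$. In view of \eqref{w6}, it remains to prove the claim with $\vr$ in place of $\vr s$.

By \eqref{B10}, $W(r)\le C_Jr^{1/2}$, where $C_J$ may depend on the solution. Let $\lambda>0$ and $k^{1/3}=\lambda r^{-1/2}$. On $\{\vr\le k\}$ we have $\vr^2\le k^{1/3}\vr^{5/3}$. The contribution of this set is therefore at most
\[
(k^{1/3}W(r))^{1/2}\,\|\vu/d\|_{L^2(J\times\{d<r\})}\le(C_J\lambda)^{1/2}\,\|\vu/d\|_{L^2(J\times\{d<r\})},
\]
which tends to zero as $r\to0$. On $\{\vr>k\}$ we have $\vr\le k^{-1/3}\vr^{5/6}\vr^{1/2}$. The contribution of this set is at most $r^{-1}k^{-1/3}W(r)\le C_J/\lambda$. Since $\lambda$ is arbitrary, the lemma follows.
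\end{proof}

\subsection{Entropy and energy estimates}

\begin{Proposition}\label{P2}
Under the hypotheses of Theorem \ref{T1}, there are positive constants $c_0$, $C$, $L_2$, depending only on the data, with the following property. Let $t_1<t_2$ be Lebesgue points of $\EE$ and $J=(t_1,t_2)$. If $L\ge L_2$, $\|\vg\|\le L^{1/2}$ and $\EE\le L$ a.e.\ in $J$, then
\begin{equation}\label{B12}
\frac12\EE(t_2)+c_0\int_J\DD\dt\le\EE(t_1)+C(1+|J|)\big(L^{3/5}+\|\vg\|L^{1/2}\big).
\end{equation}
\end{Proposition}

\begin{proof}
By \eqref{w6}, $0\le\intO{\vr s}\lesssim\EE^{3/4}$. If $\vtB$ is constant, \eqref{B12} follows at once from \eqref{w1} with $\tvt=\vtB$. So we may assume the conclusion of Lemma \ref{L4}.

We use three parameters: a small $\ep\in(0,1)$ depending only on the data, the thickness $\delta=L^{-3/5}$, and a number $r>0$ that will tend to zero. Put $K=e^{2+1/\ep}$, and assume that $K\delta\le d_0$, $\delta\le\ep$ and $Kr\le\delta/K$. In this proof the constants in $\lesssim$ may depend on $\ep$, but never on $\delta$ or $r$. Let
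\[
\Pi(t)=\int_{\{d<K\delta\}}\frac{\vr^{5/3}}{d^{1/3}}\dx .
\]

\medskip\noindent\emph{Step 1: a finite family of extensions.} By Vitali's covering lemma, there are finitely many points $y_i$, with $d_i:=d(y_i)\in[r,\delta]$, such that the balls $B_i=B(y_i,d_i/2)$ cover $\{r\le d\le\delta\}$ and the balls $B(y_i,d_i/10)$ are disjoint. Define
\[
\ell_i(x)=\Big|\log\frac{d(x)}{d_i}\Big|+\log\Big(1+\frac{|x-y_i|}{d_i}\Big),\qquad\zeta_i=\min\{1,\ep(\ell_i-2)^+\}.
\]
Since $d(x)\le d_i+|x-y_i|$, we have $d|\Grad\zeta_i|\le2\ep$. Moreover $\zeta_i=0$ on $B_i$, and $\zeta_i=1$ outside the set $B_i^*=\{\ell_i<2+1/\ep\}$, which contains $B_i$. On $B_i^*$,
\[
d_i/K<d<Kd_i,\qquad|x-y_i|<Kd_i .
\]
Comparing volumes of the disjoint balls, we see that each point lies in $O(1)$ of the sets $B_i^*$.

Let
\[
\zeta_*=\min\{1,\ep\log^+(\delta/d)\},\qquad\psi=\min\{1,\ep\log^+(d/r)\},\qquad\Theta=1+\sup\vtB .
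\]
For each subset $A$ of the index set, put
\[
\zeta_A=\min\big(\{\zeta_*\}\cup\{\zeta_i:i\in A\}\big),\qquad\tvt_A=\vtB+(\Theta-\vtB)\,\psi\,(1-\zeta_A^2).
\]
Then $\vt_*\le\tvt_A\le\Theta$. We have $\tvt_A=\vtB$ on $\{d\le r\}$ and $\tvt_A=\Theta$ on $\{d\ge\delta\}$, so $\tvt_A$ is admissible in \eqref{w1}. Its gradient is
\begin{equation}\label{B13}
\Grad\tvt_A=\big((1-\psi)+\psi\zeta_A^2\big)\Grad\vtB+(\Theta-\vtB)\big((1-\zeta_A^2)\Grad\psi-2\psi\zeta_A\Grad\zeta_A\big).
\end{equation}
In particular, $d|\Grad\tvt_A|\le C\ep$ with $C$ independent of $\ep$.

\medskip\noindent\emph{Step 2: minimization.} Define
\[
\FF_A(t)=1+\intO{(E-\tvt_A\vr s)}+\sum_{i\in A}d_i^2,\qquad\FF(t)=\min_A\FF_A(t).
\]
The choice $A=\emptyset$ gives the upper bound in
\begin{equation}\label{B14}
\frac12\EE-C\le\EE-\Theta\intO{\vr s}\le\FF\le\EE .
\end{equation}
Inequality \eqref{w1} says that $\FF_A'\le G_A$ in distributions, where
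\begin{align*}
G_A={}&-\vt_*(\DD-1)+C\|\vg\|L^{1/2}+\intO{\vr s\,|\partial_t\tvt_A|}\\
&+\intO{\vr s\,|\vu\cdot\Grad\tvt_A|}+\intO{\frac{|\vq|}\vt|\Grad\tvt_A|}
\end{align*}
belongs to $L^1(J)$.

We claim that it suffices to estimate $G_A(t)$ for those $A$ that are minimizers at time $t$. Choose representatives for which each $\FF_A-\int^tG_A$ is nonincreasing. Then $\FF-\int^t\sum_A|G_A|$ is a minimum of nonincreasing functions, hence nonincreasing. So $\FF$ is differentiable a.e., and its increments are at most the integrals of its pointwise derivative. For a.e.\ $t$ and every minimizer $A$ at time $t$, the nonnegative function $\FF_A-\FF$ vanishes and is differentiable at $t$. Thus $\FF'(t)=\FF_A'(t)\le G_A(t)$, which proves the claim.

Fix such a time $t$ and a minimizer $A$, and write
\[
\zeta=\zeta_A,\qquad\tvt=\tvt_A,\qquad\Xi=\psi(\Theta-\vtB)\vr s .
\]
Then $0\le\Xi\lesssim1+\vr+V^2$. Up to a term independent of $A$, the value $\FF_A$ equals $\intO{\zeta_A^2\Xi}+\sum_{i\in A}d_i^2$. We deduce
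\begin{equation}\label{B15}
\int_{B_i}\zeta^2\Xi\dx\le d_i^2\quad\mbox{for all }i,\qquad\qquad d_i^2\le\int_{B_i^*}\Xi\dx\quad\mbox{for }i\in A .
\end{equation}
Indeed, the first inequality is trivial for $i\in A$, since then $\zeta=0$ on $B_i$. For $i\notin A$ it follows by comparing $A$ with $A\cup\{i\}$. The second follows by comparing $A$ with $A\setminus\{i\}$.

\medskip\noindent\emph{Step 3: the conductive flux.} For $i\in A$, \eqref{B15} and H\"older's inequality give
\[
d_i^2\lesssim d_i^3+(d_i^2)^{2/5}\Big(d_i^{2/3}\int_{B_i^*}\vr^{5/3}\dx\Big)^{3/5}+\int_{B_i^*}V^2\dx .
\]
If $\delta$ is small, Young's inequality yields $d_i\lesssim\int_{B_i^*}(\vr^{5/3}d^{-1/3}+V^2/d)\dx$. Summing and using \eqref{B1}, we get
\[
\sum_{i\in A}d_i\lesssim\Pi+\delta\DD .
\]
Outside the layer $\{\delta/K\le d\le\delta\}$ and the sets $B_i^*$ with $i\in A$, we have either $\tvt=\Theta$ or $\tvt=\vtB$. Hence
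\[
\intO{|\Grad\tvt|^2}\lesssim1+\int_{\{\delta/K\le d\le\delta\}}\frac{\dx}{d^2}+\sum_{i\in A}\int_{B_i^*}\frac{\dx}{d^2}\lesssim\delta^{-1}+\Pi+\delta\DD .
\]
By Young's inequality, \eqref{B2} and \eqref{B1},
\begin{align*}
\intO{\frac{|\vq|}\vt|\Grad\tvt|}&\le\frac{\vt_*}8\DD+C\intO{(1+V^2)|\Grad\tvt|^2}\\
&\le\Big(\frac{\vt_*}8+C\ep^2\Big)\DD+C\intO{|\Grad\tvt|^2},
\end{align*}
with $C$ independent of $\ep$. We now fix $\ep$ so that $C\ep^2\le\vt_*/8$. Then
\begin{equation}\label{B16}
\intO{\frac{|\vq|}\vt|\Grad\tvt|}\le\frac{\vt_*}4\DD+C\big(\delta^{-1}+\Pi+\delta\DD\big).
\end{equation}

\medskip\noindent\emph{Step 4: the convective flux.} By \eqref{B13},
\[
\intO{\vr s\,|\vu\cdot\Grad\tvt|}\lesssim\intO{\frac{\zeta\,\Xi\,|\vu|}d}+o_r(t),
\]
where
\[
o_r(t)=\int_{\{d<Kr\}}\vr s\Big(|\vu|+\frac{|\vu\cdot\Grad d|}r\Big)\dx .
\]
The remainder $o_r$ does not depend on $A$. It tends to zero in $L^1(J)$ as $r\to0$, by Lemma \ref{L4} and the integrability of $\vr s|\vu|$.

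The function $\zeta\Xi$ is supported in $\{r\le d\le\delta\}\subset\bigcup_iB_i$. The scaled Sobolev inequality on each $B_i$, the bounded overlap, and \eqref{B1} give
\begin{equation}\label{B17}
\sum_i\big(\|\vu\|_{L^6(B_i)}^2+\|V\|_{L^6(B_i)}^2\big)\lesssim\DD .
\end{equation}
Therefore
\[
\intO{\frac{\zeta\,\Xi\,|\vu|}d}\lesssim\DD^{1/2}\Big(\sum_ia_i\Big)^{1/2},\qquad a_i=d_i^{-2}\|\zeta\Xi\|_{L^{6/5}(B_i)}^2 .
\]
Let $\langle\cdot\rangle_i$ denote the mean over $B_i$, and put $n_i=d_i\langle\Xi^{3/2}\rangle_i^{2/3}$. Then $\|\Xi\|_{L^{3/2}(B_i)}\approx d_in_i$. By \eqref{B15} and Jensen's inequality, $\|\zeta^2\Xi\|_{L^1(B_i)}\lesssim d_i^2\min\{1,n_i\}$. H\"older's inequality now gives
\[
a_i\le d_i^{-2}\|\zeta^2\Xi\|_{L^1(B_i)}\|\Xi\|_{L^{3/2}(B_i)}\lesssim d_i\min\{n_i,n_i^2\}.
\]
Moreover,
\[
n_i\lesssim d_i+d_i\langle\vr^{5/3}\rangle_i^{3/5}+d_i\langle V^6\rangle_i^{1/3}.
\]
We have $\min\{n,n^2\}\le n^q$ for every $q\in[1,2]$. Use this with $q=2$, $q=5/3$ or $q=1$, according to whether the first, second or third term above is the largest. We obtain
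\[
a_i\lesssim d_i^3+\int_{B_i}\frac{\vr^{5/3}}{d^{1/3}}\dx+d_i\|V\|_{L^6(B_i)}^2 .
\]
By \eqref{B17}, $\sum_ia_i\lesssim\Pi+\delta\DD$. Consequently,
\begin{equation}\label{B18}
\intO{\vr s\,|\vu\cdot\Grad\tvt|}\le\frac{\vt_*}4\DD+C\big(\Pi+\delta\DD+o_r\big).
\end{equation}

\medskip\noindent\emph{Step 5: conclusion.} The derivative $\partial_t\tvt$ is bounded and supported in $\{d\le\delta\}$. By \eqref{B2} and \eqref{B1},
\[
\intO{\vr s\,|\partial_t\tvt|}\lesssim1+\delta^2\DD .
\]
Together with \eqref{B16}, \eqref{B18} and Step 2, this shows that for small $\delta$,
\[
\FF'+\frac{\vt_*}4\DD\le C\big(\delta^{-1}+\Pi+\|\vg\|L^{1/2}+o_r\big)
\]
in the sense of distributions on $J$. Integrate between two times in $J$ and use \eqref{B14}. Then average these two times over short intervals adjacent to the Lebesgue points $t_1$ and $t_2$. The resulting inequality depends on $r$ only through $\int_Jo_r\dt$. Letting $r\to0$, we get
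\[
\frac12\EE(t_2)+\frac{\vt_*}4\int_J\DD\dt\le\EE(t_1)+C+C|J|\big(\delta^{-1}+\|\vg\|L^{1/2}\big)+C\int_J\Pi\dt .
\]
Finally, apply \eqref{B11} with $K\delta$ in place of $\delta$. We have $\delta^{-1}=\delta^{2/3}L=L^{3/5}$, and the term $C\delta^{1/6}\int_J\DD\dt$ is absorbed on the left if $L_2$ is large. This proves \eqref{B12}.
\end{proof}

\subsection{The absorbing set}\label{Ba}

We now prove Theorem \ref{T1}; here $\sigma=2/3$. Let $\nu=\min\{c_0\omega/2,1/32\}$, with $\omega$ and $c_0$ from Propositions \ref{P1} and \ref{P2}. Since $\sigma>3/5$, we can choose
\[
L_*=C\big(1+\|\vg\|^{1/(\sigma-1/2)}\big)
\]
so large that both propositions apply for all $L\ge L_*$, and \eqref{B12} becomes
\begin{equation}\label{B19}
\frac12\EE(t_2)+c_0\int_J\DD\dt\le\EE(t_1)+\nu(1+|J|)L^\sigma\quad\mbox{if }\EE\le L\mbox{ a.e.\ in }J=(t_1,t_2).
\end{equation}
Below, $\EE$ is evaluated only at Lebesgue points.

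\medskip\noindent\emph{Claim 1. If $\EE(\tau)\le L'$ and $L'\ge L_*$, then $\EE\le4L'$ a.e.\ in $(\tau,\infty)$.}

Otherwise, $L:={\rm ess}\sup_{(\tau,\tau')}\EE>4L'$ for some finite $\tau'$. Choose $t_2\in(\tau,\tau')$ with $\EE(t_2)>7L/8$. The set of Lebesgue points $t\in[\tau,t_2)$ with $\EE(t)\le L/4$ contains $\tau$. Choose $t_1$ in this set, at distance less than one from its supremum. Then $J=(t_1,t_2)$ contains at least $|J|-2$ disjoint intervals of length one on which $\EE>L/4$ a.e. Proposition \ref{P1} and \eqref{B19} give
\[
\frac7{16}L\le\frac L4+\big(\nu(1+|J|)-c_0\omega(|J|-2)^+\big)L^\sigma\le\frac L4+3\nu L .
\]
This contradicts $\nu\le1/32$.

\medskip\noindent\emph{Claim 2. If $L\ge8L_*$ and $\EE\le L$ a.e.\ in $(\tau,\infty)$, then $\EE\le L/2$ a.e.\ in $(\tau+CL^{1-\sigma},\infty)$.}

Suppose that $\EE>L/8$ a.e.\ in $J=(t_1,t_2)$, where $t_1>\tau$. Proposition \ref{P1} and \eqref{B19} give
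\[
c_0\omega(|J|-1)L^\sigma\le L+\frac{c_0\omega}2(1+|J|)L^\sigma ,
\]
so $|J|\lesssim L^{1-\sigma}$. Hence $\EE\le L/8$ at some Lebesgue point in $(\tau,\tau+CL^{1-\sigma})$. Claim 1 with $L'=L/8$ completes the proof of Claim 2.

\medskip
Put $\EE_\infty=8L_*$. By Claim 1, $\EE\le4\max\{\EE_0,L_*\}$ a.e.\ in $(t_0,\infty)$, which is the first part of \eqref{M1}. If $4\EE_0>\EE_\infty$, apply Claim 2 successively with $L=2^{-j}\cdot4\EE_0$, $j=0,1,\dots$, as long as $L\ge\EE_\infty$. The bound falls below $\EE_\infty$ after a time at most
\[
C\sum_{j\ge0}(2^{-j}\cdot4\EE_0)^{1-\sigma}\lesssim\EE_0^{1-\sigma}.
\]
Since $1-\sigma=1/3$ and $1/(\sigma-1/2)=6$, Theorem \ref{T1} is proved. \qed

\section{Applications and long--time behaviour}\label{L}

\subsection{Isentropic flows}

\begin{proof}[Proof of Theorem \ref{T2}]
The bounds \eqref{B3} hold with $\vt\equiv0$ and $\DD=1+\intO{\bS:\Grad\vu}$. Therefore Proposition \ref{P1} applies, with $\sigma$ given by \eqref{B5}. If $\EE\le L$ a.e.\ in $J=(t_1,t_2)$, then \eqref{M3} gives
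\[
\EE(t_2)+\int_J\DD\dt\le\EE(t_1)+C|J|\big(1+\|\vg\|L^{1/2}\big).
\]
Since $\sigma>1/2$, this implies \eqref{B19} with $c_0=1$ for all $L\ge C(1+\|\vg\|^{1/(\sigma-1/2)})$. The rest of Section \ref{Ba} applies without change. For $\sigma=11/21$ we have $1/(\sigma-1/2)=42$ and $1-\sigma=10/21$.
\end{proof}

\subsection{Entire solutions}

The trajectory attractor of \cite{FeSw} consists of solutions defined for all $t\in\mathbb R$ whose energy is bounded. The estimate on the entry time shows that a much weaker condition at $t=-\infty$ implies this boundedness.

\begin{Corollary}
Under the hypotheses of Theorem \ref{T1}, let $(\vr,\vt,\vu)$ be a weak solution on $\mathbb R$ such that
\[
{\rm ess}\liminf_{t\to-\infty}\frac{\EE(t)}{|t|^3}=0 .
\]
Then $\EE(t)\le\EE_\infty$ for a.a.\ $t\in\mathbb R$.
\end{Corollary}

\begin{proof}
There are Lebesgue points $t_n\to-\infty$ with $\EE(t_n)=o(|t_n|^3)$. Then $t_n+C\EE(t_n)^{1/3}\to-\infty$, and we apply \eqref{M1} with $t_0=t_n$.
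\end{proof}

\subsection{Remaining questions}

The natural final form of Theorem \ref{T1} would cover every weak solution for $\beta=3$ and nonconstant $\vtB$. We have not proved this. The only missing point is the conclusion of Lemma \ref{L4}: for $\beta<10/3$, our estimates do not exclude that concentrations of $\vt^3\vu$ carry entropy through the wall. Existence of weak solutions for $3\le\beta\le6$ is not addressed here, see Remark \ref{R2}. The proof uses that the walls are at rest and that the entropy is bounded below. We do not claim that the exponents $6$ and $1/3$ are optimal; in particular, we do not know whether the energy approaches the absorbing set at an exponential rate.

\end{document}
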